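# A short proof of the limiting spectral laws for sparse random circulant matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beker determined when the spectral distribution of a random $0$–$1$ circulant matrix over a finite abelian group, with $d$ ones in each row, converges in probability. We give a one-page proof using orthogonality of characters and the Weierstrass approximation theorem. The key point is that the first moment $\int z^k\,d\mu_n$ that does not tend to zero is asymptotically binomial. The same computation gives Beker's criterion for convergence in expectation. We also give a short proof of his determinant theorem, and extend it to singular matrices by taking the product of the non-zero eigenvalues.

## 1. Results and previous work

Fix $d\ge1$ and finite abelian groups $G_n$ with $|G_n|\to\infty$. Let $S_n$ be a uniformly random $d$-element subset of $G_n$, and put
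$$C_n=\big(\mathbf 1\{x-y\in S_n\}\big)_{x,y\in G_n}.$$
Thus $C_n$ is a uniformly random $G_n$-circulant $0$–$1$ matrix with $d$ ones in each row and column. Let $\mu_n$ be the empirical distribution of its eigenvalues.

Let $\rho_n$ be the law of the order of a uniform element of $G_n$. We regard it as a measure on the one-point compactification $\mathbb N^*=\{1,2,\dots\}\cup\{\infty\}$. Let $R_m$ be the group of $m$-th roots of unity, let $R_\infty$ be the unit circle, and let $\eta_m$ be the uniform probability measure on $R_m$. We write $\eta_m^{*d}$ for the $d$-fold additive convolution and $dR_m$ for the $d$-fold sumset.

As in [2], limits are deterministic probability measures. We say that $\mu_n\to\mu$ *weakly in probability* if $\int f\,d\mu_n\to\int f\,d\mu$ in probability for every bounded continuous $f$. We say that $\mu_n\to\mu$ *weakly in expectation* if $\mathbb E\mu_n\to\mu$ weakly.

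The main theorem is the following.

**Theorem 1** (Beker [2, Theorem 1.3]). *The sequence $\mu_n$ converges weakly in probability if and only if $\rho_n\to\delta_m$ weakly for some $m\in\mathbb N^*$. The limit is then $\eta_m^{*d}$.*

We also prove its two companions.

**Theorem 2** (Beker [2, Theorem 1.2]). *The sequence $\mu_n$ converges weakly in expectation if and only if $\rho_n$ converges weakly to a probability measure $\rho$ on $\mathbb N^*$. The limit is then $\sum_{k\in\mathbb N^*}\rho(k)\,\eta_k^{*d}$.*

Let $\det'$ denote the product of the non-zero eigenvalues, counted with multiplicity. Put $\ell(z)=\log|z|$ for $z\neq0$ and $\ell(0)=0$, and let $c_m=\int\ell\,d\eta_m^{*d}$.

**Theorem 3.** *Suppose that $\rho_n\to\delta_m$ weakly, where $m\in\mathbb N^*$. Then $0\le c_m\le\log d$, and*
$$\frac1{|G_n|}\log|{\det}'\,C_n|\longrightarrow c_m\qquad\text{in }L^1\text{, hence in probability.}$$
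*If moreover $0\notin dR_{\exp(G_n)}$ for all $n$, where $\exp(G_n)$ is the exponent of $G_n$, then $\det' C_n=\det C_n$ and $c_m=\int\log|z|\,d\eta_m^{*d}(z)$.*

Under the additional hypothesis, this is [2, Theorem 1.6].

### The previous proof

Dense random circulant matrices were studied by Meckes [6]. For the sparse model, the only earlier proof of Theorem 1 that I know is Beker's. It has three parts.

1. Girko's Hermitisation reduces the problem to singular values. This requires uniform integrability of the logarithm, which is obtained from small-ball estimates for sums of roots of unity. The determinant theorem also uses a separation result of Barber [1].
2. Theorem 2 is proved first, by approximation with tent functions and Möbius inversion.
3. The variances of the shifted singular value moments are analysed using a duality for linear systems, a correlation inequality and Smith normal form. This leads to the functional equation $\tau(\gcd(a,b))=\tau(a)\tau(b)$, which is then solved.

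Beker remarks that mixed moments could replace Hermitisation. That would remove part 1 from the proof of Theorem 1. The remark does not address parts 2 and 3, which give the "only if" direction.

### What is new

Our proof of Theorem 1 uses none of the three parts, and computes no variance.

- For "if", the moments are finite combinations of indicators of events whose probabilities tend to $0$ or $1$. Such indicators converge in probability automatically.
- For "only if", the first holomorphic moment with a non-zero limit is asymptotically $\mathrm{Binomial}(d,p_n)$. It can tend to a non-zero constant only if $p_n\to1$.

Theorem 2 follows because the expectations of the same moments depend triangularly on $\rho_n$. For Theorem 3, one elementary inequality (Lemma 4) replaces the small-ball and separation estimates, and it needs no non-singularity assumption.

Several ingredients are known. Moments are expanded into indicators of additive relations in [2, Lemma 5.1]. Passing from such relations to equidistribution is Weyl's method, used for short character sums by Kowalski and Untrau [4]. The integrality argument in Lemma 4 is of a classical type; compare Myerson [7] and Lück [5]. The convergence $c_k\to c_\infty$ is a special case of a much deeper theorem of Dimitrov [3]. We use no result from these papers.

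## 2. Setup

A weak limit $\rho_n\to\rho$ of probability measures on $\mathbb N^*$ means exactly that $\rho_n(k)\to\rho(k)$ for each finite $k$. Indeed, the eventually constant functions are dense in $C(\mathbb N^*)$.

As in [2], we sample with replacement. Let $X_1,\dots,X_d$ be independent uniform elements of $G_n$, and redefine
$$C_n(x,y)=\#\{j:x-y=X_j\}.$$
Conditioning on the $X_j$ being distinct recovers the original model. The two models therefore differ by at most $\binom d2/|G_n|\to0$ in total variation. This affects neither limits in probability nor limits of expectations of uniformly bounded variables.

For each character $\gamma\in\widehat G_n$, the vector $\bar\gamma$ is an eigenvector of $C_n$ with eigenvalue
$$\gamma(X_1)+\dots+\gamma(X_d).$$
The characters form a basis, so these are all the eigenvalues. In particular, $\mu_n$ and any limit of it are supported in the disc $|z|\le d$, and every continuous function is a valid test function.

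If $\gamma$ has order $l$, then $\gamma(X_1),\dots,\gamma(X_d)$ are independent with law $\eta_l$. Since $\widehat G_n\cong G_n$, the proportion of characters of order $l$ is $\rho_n(l)$.

For $a\in\mathbb Z^d$, put $a\cdot X=\sum_ja_jX_j$. Write $l\mid a$ if $l$ divides every $a_j$, with $\infty\mid a$ meaning $a=0$. Orthogonality of characters gives
$$\frac1{|G_n|}\sum_{\gamma\in\widehat G_n}\prod_{j=1}^d\gamma(X_j)^{a_j}=\mathbf 1\{a\cdot X=0\},
\qquad
\int\prod_{j=1}^du_j^{a_j}\,d\eta_l^{\otimes d}(u)=\mathbf 1\{l\mid a\}.\tag{1}$$
Taking expectations in the first identity and using the second, we get
$$\mathbb P(a\cdot X=0)=\sum_{l\mid a}\rho_n(l).\tag{2}$$

## 3. Proof of Theorem 1

**If.** Suppose that $\rho_n\to\delta_m$. Then $\mathbb P(a\cdot X=0)\to\mathbf 1\{m\mid a\}$ for every $a$. This is trivial for $a=0$, and otherwise the sum in (2) runs over a fixed finite set. Since the limit is $0$ or $1$,
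$$\mathbf 1\{a\cdot X=0\}\to\mathbf 1\{m\mid a\}\qquad\text{in probability.}$$

Let $f$ be a polynomial in $z$ and $\bar z$. For $|u_1|=\dots=|u_d|=1$, the function $f(u_1+\dots+u_d)$ is a finite linear combination of monomials $\prod_ju_j^{a_j}$ with $a\in\mathbb Z^d$. Hence (1) gives $\int f\,d\mu_n\to\int f\,d\eta_m^{*d}$ in probability. By the Weierstrass theorem, these polynomials are uniformly dense in the continuous functions on the disc $|z|\le d$. So the convergence holds for every continuous $f$.

**Only if.** For $k\ge1$, let $M_k=\int z^k\,d\mu_n$; we suppress the dependence on $n$. The multinomial theorem and (1) give
$$M_k=\sum_{\substack{a_1,\dots,a_d\ge0\\a_1+\dots+a_d=k}}\binom{k}{a_1,\dots,a_d}\mathbf 1\{a\cdot X=0\}=B_k+Y_k.$$
Here $B_k$ collects the terms in which some $a_j$ equals $k$, and $Y_k\ge0$ collects the rest. Thus
$$B_k=\#\{j:kX_j=0\}\sim\mathrm{Binomial}\Big(d,\ \sum_{l\mid k}\rho_n(l)\Big).\tag{3}$$
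Every $a$ occurring in $Y_k$ has an entry strictly between $0$ and $k$, so $l\mid a$ forces $l<k$. By (2),
$$\mathbb EY_k=\sum_{l<k}\alpha_{k,l}\,\rho_n(l),\tag{4}$$
with coefficients $\alpha_{k,l}$ that do not depend on $n$.

Suppose now that $\mu_n$ converges weakly in probability. Then each $M_k$ tends in probability to a constant $b_k$. Let $m$ be the least $k\ge1$ with $b_k\ne0$, or $m=\infty$ if there is none. For $k<m$,
$$\rho_n(k)\le\mathbb P(kX_1=0)\le\mathbb P(M_k\ge1)\to0.$$
If $m=\infty$, this says that $\rho_n\to\delta_\infty$.

If $m<\infty$, it follows from (4) that $\mathbb EY_m\to0$. Hence $B_m\to b_m\ne0$ in probability, and (3) gives
$$\Big(1-\sum_{l\mid m}\rho_n(l)\Big)^d=\mathbb P(B_m=0)\to0.$$
The terms with $l<m$ tend to zero, so $\rho_n(m)\to1$. That is, $\rho_n\to\delta_m$. ∎

## 4. Proof of Theorem 2

Grouping the characters by their order gives
$$\mathbb E\mu_n=\sum_k\rho_n(k)\,\eta_k^{*d}.\tag{5}$$
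For continuous $f$, the function $k\mapsto\int f\,d\eta_k^{*d}$ is continuous on $\mathbb N^*$, since its values at finite $k$ are Riemann sums for its value at $\infty$. So $\rho_n\to\rho$ implies $\mathbb E\mu_n\to\sum_{k\in\mathbb N^*}\rho(k)\eta_k^{*d}$.

Conversely, suppose that $\mathbb E\mu_n$ converges weakly. By (3) and (4),
$$\mathbb EM_k=d\sum_{l\mid k}\rho_n(l)+\sum_{l<k}\alpha_{k,l}\,\rho_n(l),$$
and the left side converges for every $k$. By induction on $k$, each $\rho_n(k)$ converges. The limits sum to at most $1$, and placing the remaining mass at $\infty$ gives the weak limit of $\rho_n$. ∎

## 5. Proof of Theorem 3

Write $\log^+r=\log\max(1,r)$, and define
$$g(k)=\int\log^+|w|\,d\eta_k^{*(d-1)}(w),\qquad\text{where }\eta_k^{*0}=\delta_0.$$
The integrand is continuous and non-negative. As in Section 4, $g$ is therefore continuous and non-negative on $\mathbb N^*$.

Jensen's formula says that $\int\log|w+u|\,d\eta_\infty(u)=\log^+|w|$. Integrating over $w$ gives $c_\infty=g(\infty)$. In particular, $c_k$ is finite for every $k\in\mathbb N^*$.

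**Lemma 4.** *For every finite $k$, we have $c_k\ge g(k)-\dfrac{2\log d}{k}$.*

*Proof.* For a sum $w$ of $d-1$ elements of $R_k$, define
$$P(w)=\prod_{\zeta\in R_k,\ \zeta\ne-w}(w+\zeta),
\qquad
Q(w)=\begin{cases}w\bar w-1&\text{if }|w|\ne1,\\ P(w)&\text{if }|w|=1.\end{cases}$$
We claim that
$$|P(w)|\ge d^{-2}\max(1,|w|)^k\,|Q(w)|.\tag{6}$$
This is trivial if $|w|=1$. If $r=|w|\ne1$, no factor is omitted from $P(w)$, so
$$|P(w)|=|(-w)^k-1|\ge|r^k-1|\ge|r-1|\max(1,r)^{k-1}=\frac{\max(1,r)^k\,|Q(w)|}{(1+r)\max(1,r)}.$$
The denominator is at most $d^2$ because $r\le d-1$. This proves (6).

Each $Q(w)$ is a non-zero algebraic integer in the Galois extension $\mathbb Q(R_k)$ of $\mathbb Q$. Every automorphism $\sigma$ of this field permutes $R_k$ and commutes with complex conjugation. It therefore preserves the condition $w\bar w=1$ and satisfies $\sigma(Q(w))=Q(\sigma(w))$. Consequently
$$\prod_{\zeta_1,\dots,\zeta_{d-1}\in R_k}Q(\zeta_1+\dots+\zeta_{d-1})$$
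is fixed by every $\sigma$, and so is a non-zero rational integer. Thus $\mathbb E\log|Q(W)|\ge0$ when $W$ has law $\eta_k^{*(d-1)}$. Taking logarithms in (6) and averaging, we obtain
$$kc_k=\mathbb E\log|P(W)|\ge kg(k)-2\log d.\qquad∎$$

Now suppose that $\rho_n\to\delta_m$, and put
$$L_n=\int\ell\,d\mu_n=\frac1{|G_n|}\log|{\det}'\,C_n|.$$
Up to sign, $\det' C_n$ is the lowest non-zero coefficient of the characteristic polynomial, so it is a non-zero integer. Hence $0\le L_n\le\log d$ in both sampling models, and it suffices to work with replacement.

**Lower bound in mean.** By (5), $\mathbb EL_n=\sum_k\rho_n(k)c_k$. We claim that
$$\liminf_{n\to\infty}\mathbb EL_n\ge c_m.\tag{7}$$
If $m<\infty$, this holds because $\rho_n(m)\to1$ and, by Lemma 4, $c_k\ge-2\log d$ for all $k$. If $m=\infty$, integrate Lemma 4 against $\rho_n$. Its right side extends continuously to $\mathbb N^*$ with value $c_\infty$ at $\infty$, which gives (7).

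**Upper bound.** For $t>0$, let $f_t(z)=\max(\log|z|,-t|z|)$, with $f_t(0)=0$. These functions are continuous and decrease pointwise to $\ell$ as $t\to\infty$. Since $L_n\le\int f_t\,d\mu_n$, Theorem 1 and bounded convergence give
$$\limsup_{n\to\infty}\mathbb E(L_n-c_m)^+\le\int f_t\,d\eta_m^{*d}-c_m.$$
By monotone convergence, the right side tends to $0$ as $t\to\infty$. Together with (7), this yields
$$\mathbb E|L_n-c_m|=2\,\mathbb E(L_n-c_m)^+-(\mathbb EL_n-c_m)\to0.$$
The bounds $0\le c_m\le\log d$ follow from those on $L_n$.

Finally, suppose that $0\notin dR_{\exp(G_n)}$ for all $n$. Every eigenvalue lies in $dR_{\exp(G_n)}$, so $\det' C_n=\det C_n$. Also, $\eta_m^{*d}$ has no atom at $0$. This is clear for $m=\infty$. For finite $m$, we have $\rho_n(m)>0$ for large $n$, so $m$ divides $\exp(G_n)$ and $0\notin dR_m$. Hence $c_m=\int\log|z|\,d\eta_m^{*d}(z)$. ∎
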